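\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Int}{Int}

\title[Fixed points and positive Ricci curvature]{Fixed points of compact isometry groups and positive Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider complete Riemannian metrics of positive Ricci curvature on Euclidean spaces, and determine which compact Lie groups $G$ can act on them by isometries without a fixed point. Such an action exists unless the identity component $G_0$ is a torus and $G/G_0$ has prime power order. Hence the fixed point theorem that follows from the soul construction fails for Ricci curvature whenever topology allows it to fail. For instance, $\R^n$ with $n$ large has a complete metric with $\ric>0$ and an isometry of order $6$ that moves every point. More generally, let $N$ be a compact $G$-manifold with positive Ricci curvature and convex boundary, and let $X$ be the increasing union of copies of $N$ under an equivariant self-embedding. We prove that $X\times\R^q$ has a complete invariant metric with $\ric>0$ for all large $q$.
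\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Statement of Main Results}

Cartan proved that a compact group of isometries of a complete, simply connected manifold of nonpositive sectional curvature has a fixed point. For nonnegative sectional curvature the same holds on every complete contractible manifold. Indeed, the construction of Cheeger and Gromoll \cite{cg}, started from an orbit, gives an invariant soul, and the soul of a contractible manifold is a point. For positive curvature this circle of ideas goes back to Gromoll and Meyer \cite{gm}.

Without a curvature assumption there is no such theorem. Conner and Floyd \cite{cf} constructed periodic maps of Euclidean space without fixed points, and Kister \cite{kister} gave smooth examples on $\R^8$. Actions without fixed points were found for $SO(3)$ by Conner and Montgomery \cite{cm}, and for all connected nonabelian compact Lie groups by Hsiang and Hsiang \cite{hh}. Edmonds and Lee \cite{el} completed the list of groups that occur.

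Open manifolds with positive Ricci curvature are more flexible than those with nonnegative sectional curvature. They can have infinite topological type \cite{sy1, sy2}, and by work of Nabonnand \cite{nab} and Wei \cite{wei} noncompact nilpotent groups can act freely and isometrically on a Euclidean space with $\ric>0$. For compact groups, obstructions to invariant metrics with $\ric\geq0$ that come from the fundamental group are given in \cite{bel}. Searle and Wilhelm \cite{sw} construct invariant metrics when the orbit space already has positive Ricci curvature. These results leave open whether a compact group of isometries of a Euclidean space with $\ric>0$ must have a fixed point. To our knowledge no counterexample was known, for any group. In this article we answer the question for every compact Lie group.

A compact Lie group $G$ is called \emph{$p$-toral} if its identity component $G_0$ is a torus and the order of $G/G_0$ is a power of the prime $p$. The trivial torus and the order $1$ are allowed. On a complete manifold, $r$ denotes the distance to a base point.

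\begin{theorem}\label{th:main}
Let $G$ be a compact Lie group. The following are equivalent.
\begin{itemize}
\item[(1)] $G$ is not $p$-toral for any prime $p$.
\item[(2)] For some $n$, the group $G$ acts isometrically and without fixed points on $\R^n$ equipped with a complete metric with $\ric>0$.
\end{itemize}
If {\rm(1)} holds, then {\rm(2)} holds for all sufficiently large $n$, with an effective action and a metric that also satisfies $\sec\geq -C/(1+r^2)$ for a constant $C$.
\end{theorem}

The theorem applies, for example, to $\Z/6$ and to $SO(3)$. The implication (2)$\Rightarrow$(1) is Smith theory. The converse follows from a general existence theorem.

Let $N$ be a compact $G$-manifold with boundary and let $\iota:N\to\Int N$ be a smooth equivariant embedding. Take copies $N_0,N_1,\dots$ of $N$ and regard $N_j$ as a subset of $\Int N_{j+1}$ by means of $\iota$. Then
\[
X(N,\iota):=\bigcup_{j\geq0}N_j
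\]
is an open $G$-manifold.

\begin{theorem}\label{th:tel}
Let $N$ be connected, with an invariant metric of positive Ricci curvature and nonempty convex boundary, and let $\iota$ be as above. Then, for all sufficiently large $q$, the manifold $X(N,\iota)\times\R^q$ has a complete $G\times O(q)$-invariant metric with $\ric>0$ and $\sec\geq-C/(1+r^2)$.
\end{theorem}

No relation between $\iota$ and the metric of $N$ is assumed. Theorem \ref{th:tel} also shows that nonempty fixed point sets can be far from those of linear actions.

\begin{corollary}\label{cor:fix}
In each of the following cases there is, for all large $n$, a complete metric on $\R^n$ with $\ric>0$ and an effective isometric $G$-action as stated.
\begin{itemize}
\item[(1)] $G$ is not $p$-toral for any $p$, and the fixed point set is homotopy equivalent to $S^k$ for a prescribed $k\geq0$.
\item[(2)] $G=\Z/p$ for a prime $p$, and the fixed point set has a homology group isomorphic to $\Z[1/p]$.
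\end{itemize}
\end{corollary}

For the proof of Theorem \ref{th:tel} we construct a self-similar weighted manifold, diffeomorphic to $X(N,\iota)\times[0,\infty)$, with convex boundary and positive Bakry--\'Emery Ricci curvature. In one period the cross section $N$ is expanded, cut down to $\iota(N)$, and contracted again. Because all periods are homothetic, a single finite dimension parameter works for all of them.

Several ingredients are known. A steep potential can pay for the curvature of an expanding family of metrics; W.-Q. Li \cite{li} uses this on homotopy spheres, following work of Reiser and Tripaldi \cite{rt}. The conformal convexification of a boundary appears in F.-Y. Wang \cite{wang}. Replacing a weight by a small round sphere is due to Lott \cite{lott}, and closing up such a sphere along a boundary goes back to Sha and Yang \cite{sy2}. One modification repeated at ever larger scales is also the pattern in \cite{sy1} and \cite{bns}. The group actions are the telescopes of \cite{cf, cm, hh, el}.

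\begin{remark}
The result has two limitations. Our proof gives no explicit value of $n$, and our metrics do not have Euclidean volume growth.
\smallskip

\noindent
{\it Question: What is the least $n$ in Theorem \ref{th:main} for $G=\Z/6$? Does the theorem hold with Euclidean volume growth?}
\end{remark}

Section \ref{sec:pre} contains curvature formulas and the results from topology that we quote. In Section \ref{sec:self} we construct the self-similar weighted manifold. In Section \ref{sec:tel} we turn it into a Riemannian manifold without boundary and prove Theorem \ref{th:tel}. Theorem \ref{th:main} and Corollary \ref{cor:fix} are proved in Section \ref{sec:main}.

\section{Preliminaries}\label{sec:pre}

All manifolds, maps and actions are smooth. For a $1$-form $\alpha$ we write $\alpha^2=\alpha\otimes\alpha$.

\subsection{Bakry--\'Emery curvature}
For a Riemannian metric $g$ and a function $f$ let $\ric_f=\ric_g+\nabla^2f$. This tensor does not change when $g$ is multiplied by a constant. If $q>0$ and $w=e^{-f/q}$, then
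\begin{equation}\label{eq:q}
\ric_g-q\,\frac{\nabla^2w}{w}=\ric_f-\frac1q\,df^2 .
\end{equation}
On a compact set where $\ric_f>0$, the tensor \eqref{eq:q} is positive for all large $q$.

The second fundamental form of a boundary is $\Pi(v,v)=g(\nabla_v\nu,v)$, where $\nu$ is the outward unit normal. The boundary is \emph{convex} if $\Pi\geq0$ and \emph{strictly convex} if $\Pi>0$.

\begin{lemma}\label{lem:warp}
Let $(N^m,g_0)$ have convex boundary and $\ric_{g_0}>(m+1)g_0$. On $I\times N$ let $g=dt^2+a(t)^2g_0$ and $f=F(t)$. Then $I\times\partial N$ is convex. Moreover $\ric_f>0$ wherever
\begin{equation}\label{eq:star}
|a'|\leq1,\qquad |aa''|\leq1,\qquad aa'F'\geq-1,\qquad F''>m\,|a''|/a .
\end{equation}
\end{lemma}

\begin{proof}
The second fundamental form of $I\times\partial N$ equals $a\,\Pi_{g_0}$ on $T\partial N$ and has $\partial_t$ in its kernel. For $v\in TN$ we have $\ric_f(\partial_t,v)=0$ and
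\begin{align*}
\ric_f(\partial_t,\partial_t)&=F''-m\,a''/a,\\
\ric_f(v,v)&=\ric_{g_0}(v,v)+\big(aa'F'-aa''-(m-1)(a')^2\big)\,g_0(v,v).
\end{align*}
By \eqref{eq:star} the bracket is at least $-(m+1)$.
\end{proof}

\subsection{Conformal changes}
Let $g=e^{2u}\bar g$. For every function $t$,
\begin{align}
\nabla_g^2t&=\nabla_{\bar g}^2t-du\otimes dt-dt\otimes du+\bar g(\nabla u,\nabla t)\,\bar g,\label{eq:confH}\\
\Pi_g&=e^{u}\big(\Pi_{\bar g}+\bar\nu(u)\,\bar g\big).\label{eq:confPi}
\end{align}
We also need the following piece of linear algebra, which follows by completing the square.

\begin{fact}\label{fact:la}
Over a compact set, let $\alpha$ be a nowhere vanishing $1$-form and $E$ a symmetric $2$-tensor that is positive definite on $\ker\alpha$. Then $E+A\alpha^2>0$ for all large $A$.
\end{fact}

\subsection{Results from topology}

\begin{theorem}[Smith theory, see {\cite[Chapters III and IV]{bredon}}]\label{th:smith}
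Every smooth action of a $p$-toral group on $\R^n$ has a fixed point.
\end{theorem}

\begin{theorem}[Stallings \cite{stallings}]\label{th:stallings}
Let $X^m$ be a contractible open manifold, $q\geq1$ and $m+q\geq5$. Then $X\times\R^q$ is diffeomorphic to $\R^{m+q}$.
\end{theorem}

We also use that every closed subgroup of a compact Lie group is the stabilizer of a vector in some orthogonal representation \cite[Chapter 0]{bredon}.

\section{Self-similar weighted manifolds}\label{sec:self}

\begin{assumption}\label{ass}
$(N^m,g_0)$ and $\iota$ are as in Theorem \ref{th:tel}, and $g_0$ is scaled so that $\ric_{g_0}>(m+1)g_0$. We set $N'=\iota(N)$ and $X=X(N,\iota)$.
\end{assumption}

Fix an invariant bicollar of $\partial N'$ in $\Int N$. The preimage of its inner half under $\iota$ is a collar of $\partial N$. We take the bicollar so thin that it is disjoint from this collar. For $0<t_*<T$ consider the domains
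\begin{equation}\label{eq:stairs}
([0,t_*]\times N)\cup([t_*,T]\times N')\qquad\text{and}\qquad[0,t_*]\times N .
\end{equation}
In the collars they are products of plane regions with $\partial N$. We round the corners at $t=t_*$ by monotone arcs in these plane regions, close to the corners. The resulting invariant domains are denoted by $P$ and $\hat P$.

The \emph{lateral boundary} of $P$ or $\hat P$ is the closure of the part of the boundary where $0<t<T$. It includes the face at $t=t_*$. Since the arcs are monotone, $\partial_t$ nowhere points strictly inward along the lateral boundary.

\subsection{One period}

\begin{proposition}\label{prop:block}
There are $0<t_*<T$ and $\lambda\in(0,1)$, and on each of $P$ and $\hat P$ an invariant metric $g$ and a function $f=F(t)$ with $F(0)=0$, such that:
\begin{enumerate}
\item[(a)] $\ric_f>0$, and the lateral boundary is convex;
\item[(b)] $\nabla t$ is a positive multiple of $\partial_t$;
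\item[(c)] $g=dt^2+g_0$ and $F'=1+t$ near $t=0$;
\item[(d)] on $P$, $g=dt^2+\lambda^2\iota_*g_0$ and $F'=\lambda^{-1}+\lambda^{-2}(t-T)$ near $t=T$.
\end{enumerate}
\end{proposition}

\begin{proof}
We treat $P$. For $\hat P$ one carries out steps (1)--(3) with the same choices and omits everything that concerns $t\geq4L$.
\smallskip

{\bf (1) Expansion.}
Extend $\iota_*g_0$ from $N'$ to an invariant metric on $N$ and multiply it by a large constant $R^2\geq1$. This gives an invariant metric $h\geq g_0$ with $\iota^*h=R^2g_0$.

For $L>0$ choose a smooth function $a:[0,7L]\to[1,2]$ with
\[
a=1\text{ on }[0,L],\qquad a'>0\text{ on }(L,6L),\qquad a=2\text{ on }[6L,7L].
\]
By stretching a fixed profile and taking $L$ large we arrange $R|a'|\leq1$ and $R^2|aa''|\leq1$. Let $\theta$ be smooth and nondecreasing, with $\theta=0$ for $t\leq3L$ and $\theta=1$ for $t\geq4L$. Set
\[
g_t=a^2\big((1-\theta)g_0+\theta h\big),\qquad \bar g=dt^2+g_t .
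\]
We take $t_*=7L/2$ and round the corners inside $\{3L<t<4L\}$. Steps (1)--(3) concern $P\cap\{t\leq7L\}$; the number $T>7L$ is fixed in step (4).

For $t\leq3L$ the metric $\bar g$ is a warped product over $(N,g_0)$ with warping function $a$. For $t\geq4L$ it is a warped product over $(N',\iota_*g_0)$ with warping function $Ra$. By Lemma \ref{lem:warp} the lateral boundary is convex in both ranges. On the compact set $K=P\cap\{2L\leq t\leq5L\}$ we have
\begin{equation}\label{eq:levels}
\nabla^2_{\bar g}t=\tfrac12\,\partial_tg_t\geq\frac{a'}{a}\,g_t>0\quad\text{on }\ker dt .
\end{equation}

{\bf (2) Convexification.}
Choose a smooth function $\Lambda(t)\geq0$, supported in $(2L,5L)$, that is so large on $[3L,4L]$ that $\Pi_{\bar g}+\Lambda\bar g\geq0$ on the whole lateral boundary. Let $\delta\geq0$ be a smooth invariant function that vanishes exactly on the lateral boundary and has $|\nabla\delta|_{\bar g}=1$ there. Let $\sigma$ be a smooth function with $\sigma(0)=0$, $\sigma'(0)=1$ and $0\leq\sigma'\leq1$, which is constant on $[1,\infty)$. For $\epsilon>0$ put
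\[
u=-\epsilon\,\Lambda(t)\,\sigma(\delta/\epsilon),\qquad g=e^{2u}\bar g .
\]
Then (b) holds. On the lateral boundary $\bar\nu=-\nabla\delta$, so $\bar\nu(u)=\Lambda$. By \eqref{eq:confPi} the lateral boundary is convex for $g$.

Since $\partial_t$ nowhere points strictly inward, $\partial_t\delta\leq0$ on the lateral boundary. Hence $\partial_t\delta\leq o(1)$ on $K\cap\{\delta\leq\epsilon\}$ as $\epsilon\to0$. It follows that
\[
\partial_tu=-\epsilon\,\Lambda'\,\sigma(\delta/\epsilon)-\Lambda\,\sigma'(\delta/\epsilon)\,\partial_t\delta\geq-o(1)
\]
uniformly on $K$. By \eqref{eq:confH} we have $\nabla_g^2t=\nabla_{\bar g}^2t+(\partial_tu)\,\bar g$ on $\ker dt$. In view of \eqref{eq:levels} we can fix $\epsilon$ so small that $\nabla_g^2t>0$ on $\ker dt$ over $K$.
\smallskip

{\bf (3) The potential.}
By Fact \ref{fact:la} there is $A\geq1$ with $\nabla_g^2t+A\,dt^2>0$ on $K$. For a large constant $c$ let $F'=ce^{At}$ on $[L,7L]$. Extend $F$ to $[0,L]$ so that $F''>0$, $F(0)=0$, and $F'=1+t$ near $0$. For large $c$ we get
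\[
\ric_f=\ric_g+F'\,\big(\nabla_g^2t+A\,dt^2\big)>0\quad\text{on }K,
\]
and also $F''>m|a''|/a$ on $[0,7L]$. Outside $K$ we have $g=\bar g$. There \eqref{eq:star} holds for both warping functions $a$ and $Ra$, because $a'\geq0$ and $F'>0$. So (a) holds for $t\leq7L$, and (c) is clear.
\smallskip

{\bf (4) Contraction.}
Near $t=7L$ the metric is $dt^2+(2R)^2\iota_*g_0$. Define $\lambda\in(0,1)$ by
\[
\lambda^{-1}=F'(7L)+2 .
\]
Fix a smooth function $\alpha_0:[0,1]\to[\lambda,2R]$ that equals $2R$ near $0$ and $\lambda$ near $1$. For $\ell>0$ let $T=7L+\ell$ and $\alpha(t)=\alpha_0((t-7L)/\ell)$. We choose $\ell$ so large that
\[
|\alpha'|\leq1,\qquad|\alpha\alpha''|\leq1,\qquad|\alpha\alpha'|\leq\lambda,\qquad\int_{7L}^{T}m\,\frac{|\alpha''|}{\alpha}\,dt\leq1 .
\]
On $[7L,T]\times N'$ let $g=dt^2+\alpha^2\iota_*g_0$.

The function $m|\alpha''|/\alpha$ vanishes near both ends of $[7L,T]$ and has integral at most $1$. Therefore $F$ extends smoothly to $[7L,T]$ with
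\[
F''>m\,\frac{|\alpha''|}{\alpha},\qquad F''=\lambda^{-2}\text{ near }T,\qquad\int_{7L}^TF''\,dt=2 .
\]
Then $0<F'\leq F'(T)=\lambda^{-1}$, so $\alpha\alpha'F'\geq-1$. Lemma \ref{lem:warp} gives (a) on this part, and (d) holds by construction.
\end{proof}

\subsection{Gluing the periods}
Let $D=F(T)>0$, computed on $P$. Let $P_0=\hat P$. For $j\geq1$ let $P_j$ be a copy of $P$ with the metric $\lambda^{-2j}g$ and the potential $f-jD$. We identify the face $\{0\}\times N$ of $P_j$ with the face $\{T\}\times N'$ of $P_{j+1}$ by means of $\iota$, and call the result $Z$.

Let $s$ be the signed distance to this interface, positive in $P_j$. By (c) and (d), on both sides the metric is $ds^2+\lambda^{-2j}g_0$ and the potential is
\[
-jD+\lambda^js+\tfrac12\lambda^{2j}s^2 .
\]
So $Z$ is a smooth $G$-manifold with a smooth invariant metric and potential, again denoted by $g$ and $f$. Its boundary is the union of the lateral boundaries.

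Choose an invariant defining function $b_0\geq0$ for $\partial N$; that is, $b_0$ vanishes exactly on $\partial N$ and $db_0\neq0$ there. On $P$ and $\hat P$ choose invariant defining functions $b$ for the lateral boundary that equal $b_0$ near $t=0$ and $b_0\circ\iota^{-1}$ near $t=T$. Using the same function on every $P_j$, $j\geq1$, we obtain a defining function $b$ for $\partial Z$.

We now replace $g$ by $e^{-2\eta b}g$, on $Z$ as well as on $P$ and $\hat P$. By \eqref{eq:confPi} the boundary becomes strictly convex for every $\eta>0$. As $P$ and $\hat P$ are compact, $\ric_f>0$ persists for small $\eta$, and we fix such an $\eta$. Property (b) still holds, and $P_j$ is still a copy of $P$ scaled by $\lambda^{-j}$.

\begin{lemma}\label{lem:Z}
$(Z,g)$ is complete, and $Z$ is equivariantly diffeomorphic to $X\times[0,\infty)$.
\end{lemma}

\begin{proof}
There is a smooth function $\tau$ on $Z$ that equals $\lambda^{-j}t$ plus a constant on each $P_j$. It is proper, it is bounded above, and $|\nabla\tau|$ is bounded. Hence $Z$ is complete.

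By (b) we have $d\tau(\nu)\geq0$ on $\partial Z$. So along $\partial Z$ the vector field $\nabla\tau+\nu$ points strictly outward and increases $\tau$. A partition of unity and averaging over $G$ yield an invariant vector field $V$ on $Z$ with $d\tau(V)=1$ that points strictly outward along $\partial Z$. Since $\tau$ is proper, the flow of $-V$ exists for all positive times. Since $\tau$ is bounded above, every flow line of $V$ ends on $\partial Z$. Thus $Z\cong\partial Z\times[0,\infty)$ equivariantly.

It remains to identify $\partial Z$. Using $\tau$ as first coordinate we view $Z$ as a subset of $\R\times X$, with $P_j\subset\R\times N_j$. Away from the bicollars of the hypersurfaces $\partial N_j$, the projection $\partial Z\to X$ is a diffeomorphism. Over the bicollar of $\partial N_j$, the boundary $\partial Z$ is $\gamma_j\times\partial N_j$. Here $\gamma_j$ is a smooth plane arc along which $\tau$ is constant near both ends. Identify $\gamma_j$ with the collar interval by a diffeomorphism that agrees with the projection near the ends. This gives an equivariant diffeomorphism $\partial Z\cong X$.
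\end{proof}

\section{Proof of Theorem \ref{th:tel}}\label{sec:tel}

Let $K=P\sqcup\hat P$. We fix any integer $q\geq2$ so large that
\begin{equation}\label{eq:choiceq}
\ric_f-\frac1q\,df^2>0\ \text{ on }K\qquad\text{and}\qquad\lambda\,e^{D/q}\leq1 ,
\end{equation}
and set $w=e^{-f/q}$. We will construct the required metric on $X\times\R^{q+1}$.

\subsection{A weight that vanishes on the boundary}

\begin{lemma}\label{lem:weight}
There is a function $\vartheta$ on $[0,\infty)$, smooth and positive on $(0,\infty)$ and equal to $\sqrt s$ near $s=0$, such that $\rho_0=w\,\vartheta(b)$ has the following properties on $K$.
\begin{enumerate}
\item $\ric_g-q\,\nabla^2\rho_0/\rho_0>0$ on $\{b>0\}$.
\item There are $\kappa,b_2>0$ such that $\rho_0=w\sqrt b$ and
\[
-\frac{\nabla^2\rho_0}{\rho_0}\geq\frac{\kappa}{b}\Big(g+\frac{db^2}{b}\Big)\qquad\text{on }\{0<b\leq b_2\}.
\]
\end{enumerate}
\end{lemma}

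\begin{proof}
Let $E=-\nabla^2b-db\otimes d\log w-d\log w\otimes db$. On the lateral boundary, $E=|\nabla b|\,\Pi>0$ on $\ker db$. By Fact \ref{fact:la} and continuity there are $\kappa_1,b_1>0$ with
\[
E+\frac{db^2}{4b}\geq\kappa_1g\qquad\text{on }\{0<b\leq b_1\}.
\]
Let $\zeta$ be a nonincreasing smooth function with $\zeta=1$ on $[0,b_1/2]$ and $\zeta=0$ on $[b_1,\infty)$. Define $\vartheta$ by $\vartheta(0)=0$ and $\vartheta'(s)=\zeta(s)/(2\sqrt s)$. Then $\vartheta'\geq0$ and $\vartheta''\leq-\vartheta'/(2s)$. Therefore
\[
-\frac{\nabla^2\rho_0}{\rho_0}=-\frac{\nabla^2w}{w}+\frac{\vartheta'}{\vartheta}E-\frac{\vartheta''}{\vartheta}\,db^2
\geq-\frac{\nabla^2w}{w}+\frac{\vartheta'}{\vartheta}\Big(\kappa_1g+\frac{db^2}{4b}\Big).
\]
Claim (1) follows from \eqref{eq:q} and \eqref{eq:choiceq}. For $b\leq b_1/2$ we have $\vartheta'/\vartheta=1/(2b)$. Since $\nabla^2w/w$ is bounded, this gives (2).
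\end{proof}

\subsection{Closing up}
The function $\rho_0^2$ is smooth, and its differential does not vanish on $\{b=0\}$. So for $\epsilon>0$ the set
\[
M_\epsilon=\{(x,y)\in K\times\R^{q+1}:\ |y|^2=\epsilon^2\rho_0(x)^2\}
\]
is a smooth hypersurface whose boundary lies over the faces $t=0$ and $t=T$. We give it the metric induced by the product of $g$ and the Euclidean metric. It is essential that the next statement holds for \emph{all} small $\epsilon$.

\begin{proposition}\label{prop:close}
There are $\epsilon_0,C>0$ such that $M_\epsilon$ satisfies $\ric>0$ and $\sec\geq-C$ for every $\epsilon\in(0,\epsilon_0]$.
\end{proposition}

\begin{proof}
We assume $\epsilon\leq1$. Constants $C,C_1$ do not depend on $\epsilon$.
\smallskip

{\bf 1.} Put $\rho=\epsilon\rho_0$ and $S=(1+|\nabla\rho|^2)^{1/2}$. At a point with $b>0$ let $\hat y=y/|y|$. The unit normal is $(-\nabla\rho,\hat y)/S$. The tangent space is the orthogonal sum of the vertical vectors $(0,e)$ with $e\perp\hat y$, and the horizontal vectors $\tilde v=(v,d\rho(v)\hat y)$. The shape operator preserves this splitting. On vertical vectors it equals $1/(\rho S)$. Its horizontal part $B$ satisfies
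\[
\langle B\tilde v,\tilde v\rangle=-\nabla^2\rho(v,v)/S .
\]
By the Gauss equation the Ricci tensor of $M_\epsilon$ has no mixed terms. For a vertical unit vector $e$ and a horizontal vector $\tilde v$ we get
\begin{align}
\ric(e,e)&=\frac{q-1}{(\rho S)^2}+\frac{\tr B}{\rho S},\label{eq:vert}\\
\ric(\tilde v,\tilde v)&=\ric_g(v,v)-\frac{R_g(v,\nabla\rho,\nabla\rho,v)}{S^2}-\frac{q}{S^2}\,\frac{\nabla^2\rho_0(v,v)}{\rho_0}\label{eq:hor}\\
&\qquad+\big\langle\big((\tr B)B-B^2\big)\tilde v,\tilde v\big\rangle .\nonumber
\end{align}

{\bf 2.} Let $0<b\leq b_2$. By Lemma \ref{lem:weight}(2) we have $B\geq0$. So the terms with $B$ in \eqref{eq:vert} and \eqref{eq:hor} are nonnegative. The first two terms of \eqref{eq:hor} have sum at least $-C_1|\tilde v|^2$. From $\rho=\epsilon w\sqrt b$ we obtain
\[
bS^2\leq b+C\epsilon^2,\qquad|\tilde v|^2\leq C\Big(|v|^2+\frac{db(v)^2}{b}\Big).
\]
Using Lemma \ref{lem:weight}(2) once more,
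\[
\ric(\tilde v,\tilde v)\geq\Big(\frac{q\kappa}{C(b+C\epsilon^2)}-C_1\Big)|\tilde v|^2,\qquad
\ric(e,e)\geq\frac{q-1}{C\epsilon^2(b+C\epsilon^2)} .
\]
Hence there are $b_3\in(0,b_2]$ and $\epsilon_1>0$ such that $\ric\geq1$ on $\{0<b\leq b_3\}$ whenever $\epsilon\leq\epsilon_1$. As the shape operator is nonnegative there, the Gauss equation also gives $\sec\geq-C$. By continuity both bounds hold on $\{b=0\}$.
\smallskip

{\bf 3.} On the compact set $\{b\geq b_3\}$ we have $|\nabla\rho|+|B|\leq C\epsilon$ and $\epsilon/C\leq\rho\leq C\epsilon$. As $\epsilon\to0$, the right side of \eqref{eq:vert} tends uniformly to $+\infty$. The form \eqref{eq:hor} converges uniformly to $\ric_g-q\nabla^2\rho_0/\rho_0$, which is positive by Lemma \ref{lem:weight}(1). Finally, the product of any two principal curvatures is at least $-C$, so $\sec\geq-C$ here too.
\end{proof}

\subsection{End of the proof}
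The functions $w=e^{-f/q}$ and $b$ are defined on all of $Z$. Let
\[
M=\{(x,y)\in Z\times\R^{q+1}:\ |y|^2=\epsilon_0^2\,w(x)^2\,\vartheta(b(x))^2\}.
\]
This is a smooth hypersurface without boundary, and it is invariant under $G\times O(q+1)$. It is closed in $Z\times\R^{q+1}$, so it is complete by Lemma \ref{lem:Z}.

On $P_j$ the function $w$ is $e^{jD/q}$ times the corresponding function on $P$. Hence the part of $M$ over $P_j$, scaled by $\lambda^j$, is isometric to a component of $M_{\epsilon_j}$, where
\[
\epsilon_j=\epsilon_0\,\big(\lambda e^{D/q}\big)^j\leq\epsilon_0
\]
by \eqref{eq:choiceq}. Proposition \ref{prop:close} shows that $\ric>0$ on $M$, and that $\sec\geq-C\lambda^{2j}$ over $P_j$.

Rescaling $y$ gives a $1$-Lipschitz map from $M_{\epsilon_0}$ onto $M_{\epsilon_j}$. So the part of $M$ over $P_j$ has diameter at most $C\lambda^{-j}$. Summing over $j$ gives $r\leq C\lambda^{-j}$ on that part, and therefore $\sec\geq-C/(1+r^2)$.

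By Lemma \ref{lem:Z} we may write $Z=X\times[0,\infty)$, with coordinates $(x,s)$. Then $\epsilon_0^2w^2\vartheta(b)^2=s\,k(x,s)$ for a smooth, positive, invariant function $k$. The map
\[
X\times\R^{q+1}\to M,\qquad(x,z)\mapsto\Big(x,\ |z|^2,\ \sqrt{k(x,|z|^2)}\;z\Big)
\]
is an equivariant diffeomorphism. This proves Theorem \ref{th:tel}.\qed

\section{Proof of Theorem \ref{th:main} and Corollary \ref{cor:fix}}\label{sec:main}

The topological constructions in this section are variants of those in \cite{cf, cm, hh, el}. We give them in a form that fits Theorem \ref{th:tel}. For an orthogonal representation $W$ of $G$ we denote by $S(W)$ the unit sphere, by $D(W)$ the closed unit ball, and by $W^G$ the fixed subspace.

\subsection{Equivariant maps of degree zero}

\begin{lemma}\label{lem:degree}
Let $\dim W\geq2$ and let $Q\subset S(W)$ be a closed invariant submanifold, whose components may have different dimensions. There is an equivariant map $\varphi:S(W)\to S(W)$ with
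\[
\deg\varphi=1-\chi(Q).
\]
If $\dim W^G\geq2$, the restriction of $\varphi$ to $S(W^G)$ has degree $1-\chi(Q^G)$. If $Q^G=\emptyset$, this restriction can be taken to be the identity.
\end{lemma}

\begin{proof}
Choose an invariant function $\beta$ on $S(W)$, with $0$ as a regular value, such that $\{\beta\leq0\}$ is a closed invariant tubular neighborhood of $Q$. If $Q^G=\emptyset$ we arrange $\beta=1$ near $S(W^G)$. Set
\[
\varphi(x)=\frac{\beta(x)\,x+\nabla\beta(x)}{|\beta(x)\,x+\nabla\beta(x)|}.
\]
The two summands are orthogonal and never vanish together, so $\varphi$ is well defined. It is the identity where $\beta$ is locally constant and positive.

To compute the degree we may perturb $\beta$, without keeping it invariant, to a Morse function. The fixed points of $-\varphi$ are then the critical points of $\beta$ in $\{\beta<0\}$. At such a point $\mathrm{id}-d(-\varphi)=\nabla^2\beta/|\beta|$. Hence the Lefschetz number of $-\varphi$ is $\chi(\{\beta\leq0\})=\chi(Q)$. On a sphere of any positive dimension this Lefschetz number equals $1-\deg\varphi$.

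Along $S(W^G)$ the gradient of the invariant function $\beta$ is tangent to $S(W^G)$. So the same computation applies to the restriction.
\end{proof}

\begin{lemma}\label{lem:Q}
Assume $G$ is not $p$-toral for any $p$. Then there are a faithful representation $W_0$ with $W_0^G=0$ and $\dim W_0\geq3$, and a closed invariant submanifold $Q\subset S(W_0)$ with $\chi(Q)=1$.
\end{lemma}

\begin{proof}
We first find $Q$ as a disjoint union of manifolds $G/H\times\Sigma$, where $H\neq G$ is a closed subgroup and $\Sigma$ is a closed manifold with trivial action.

If $G_0$ is not abelian, let $H$ be the normalizer in $G$ of a maximal torus. It is a proper subgroup and meets every component of $G$. Thus $G/H$ is the quotient of $G_0$ by the normalizer of its maximal torus, and $\chi(G/H)=1$. We take $Q=G/H$.

If $G_0$ is abelian, at least two primes divide the order of $G/G_0$. For each such prime $p$ let $H_p$ be the preimage of a Sylow $p$-subgroup. These subgroups are proper, and their indices have greatest common divisor $1$. Write $\sum_pn_p[G:H_p]=1$ with $n_p\in\Z$. Let $\Sigma_p$ be a closed surface, possibly disconnected or nonorientable, with $\chi(\Sigma_p)=n_p$. We take $Q=\bigsqcup_pG/H_p\times\Sigma_p$.

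To embed $G/H\times\Sigma$, choose a vector $v$ with stabilizer $H$ in a representation $U$. Removing the summand $U^G$ does not change the stabilizer, so we may assume $U^G=0$ and $|v|=1$. Let $e$ be an embedding of $\Sigma$ into an open hemisphere of the unit sphere of some $\R^d$. Then $(\gamma H,s)\mapsto\gamma v\otimes e(s)$ is an equivariant embedding into $S(U\otimes\R^d)$. Let $W_0$ be the sum of these representations and of three copies of a faithful representation without trivial summand.
\end{proof}

\subsection{The associated open manifolds}

\begin{proposition}\label{prop:euclid}
Let $W$ be a faithful representation with $\dim W\geq3$, and let $\varphi:S(W)\to S(W)$ be an equivariant map of degree $0$. For all large $n$ there is a complete metric on $\R^n$ with $\ric>0$ and $\sec\geq-C/(1+r^2)$, and an effective isometric $G$-action with the following property. Its fixed point set is empty if $W^G=0$. Otherwise it is homotopy equivalent to the infinite mapping telescope of $\varphi|_{S(W^G)}$.
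\end{proposition}

\begin{proof}
Let $N=S(W)\times D(W)$. We identify $D(W)$ equivariantly with a round hemisphere in $W\oplus\R$. The product metric on $N$ is invariant and has $\ric>0$ and totally geodesic boundary. Define
\[
\iota(x,v)=\Big(\frac{z}{|z|},\ \frac{|z|}{2}\,x\Big),\qquad\text{where }z=\varphi(x)+\frac v2 .
\]
We have $\frac12\leq|z|\leq\frac32$, so $\iota$ maps $N$ into $\Int N$. The map $(x,v)\mapsto(x,z)$ embeds $N$ into $S(W)\times(W\setminus\{0\})$, and $(x,z)\mapsto(z/|z|,|z|x/2)$ is a diffeomorphism of that space. Hence $\iota$ is an equivariant embedding.

Under the projection $N\to S(W)$, which is a homotopy equivalence, $\iota$ corresponds to $\varphi$. So every inclusion $N_j\subset N_{j+1}$ is null-homotopic, and $X=X(N,\iota)$ is contractible. By Theorem \ref{th:stallings}, $X\times\R^q$ is diffeomorphic to a Euclidean space. For large $q$, Theorem \ref{th:tel} provides the metric. The action is effective because $W$ is faithful.

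The fixed point set is $X^G\times\R^q$. Here $X^G$ is the increasing union of copies of $N^G=S(W^G)\times D(W^G)$, and the inclusions correspond to $\varphi|_{S(W^G)}$. This proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Theorem \ref{th:smith} shows that (2) implies (1). Assume (1), and take $W_0$ and $Q$ from Lemma \ref{lem:Q}. Lemma \ref{lem:degree} gives an equivariant self-map of $S(W_0)$ of degree $0$. Since $W_0^G=0$, Proposition \ref{prop:euclid} yields (2) for all large $n$, together with the additional properties.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:fix}]
{\bf 1.} Let $W=W_0\oplus\R^{k+1}$, with $W_0$ and $Q$ from Lemma \ref{lem:Q} and the trivial action on $\R^{k+1}$. Then $Q^G=\emptyset$. Lemma \ref{lem:degree} gives a map of degree $0$ that is the identity on $S(W^G)=S^k$. By Proposition \ref{prop:euclid} the fixed point set is homotopy equivalent to $S^k$.
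\smallskip

{\bf 2.} Let $\Z/p$ act on $W=\mathbb C\oplus\R^6$ by the $p$-th roots of unity on the first summand. Let $Q$ be the union of an orbit in $S(\mathbb C)$ and a closed surface in $S^5=S(W^G)$ of Euler characteristic $1-p$. Then $\chi(Q)=1$ and $\chi(Q^G)=1-p$. So the map of Lemma \ref{lem:degree} has degree $0$, and its restriction to $S^5$ has degree $p$. By Proposition \ref{prop:euclid} the fixed point set has $H_5\cong\Z[1/p]$.
\end{proof}

\end{document}
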